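\documentclass[letterpaper, 12pt]{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\GamL}{\mathrm{\Gamma L}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\PSigL}{\mathrm{P\Sigma L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\title{Polygonal graphs of every degree and girth}
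\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected graph of girth $c$ is \textit{strict polygonal} if each of its paths of length two lies on exactly one $c$-cycle. We show that finite $2$-arc-transitive strict polygonal graphs exist for every degree $m\ge3$ and every girth $c\ge3$, and we determine when there are infinitely many. For $c\ge7$, we prove that every finite near-polygonal graph whose distinguished cycles have length $c$ has a finite strict polygonal cover of girth $c$, with control of the full automorphism group. Finally, for each $c\ge6$, we classify the $2$-transitive groups that occur as local actions on finite strict polygonal graphs of girth $c$. All of them occur when $c$ is even. When $c$ is odd, the answer is an explicit list that depends only on whether $3$ divides $c$.
\end{abstract}

\maketitle

\section{Introduction}

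Graphs in this paper are simple, connected, and regular of finite degree $m\ge3$. They may be infinite unless we call them finite. Let $\CC$ be a set of $c$-cycles of a graph $\Gamma$ such that each path of length two lies on exactly one member of $\CC$. Then $(\Gamma,\CC)$ is a \textit{near-polygonal graph of type $c$}. It is \textit{polygonal} if $\Gamma$ has girth $c$, and \textit{strict polygonal} if, in addition, $\Gamma$ has no $c$-cycles outside $\CC$. We write $\Aut(\Gamma,\CC)$ for the group of automorphisms preserving $\CC$; in the strict case this is all of $\Aut(\Gamma)$. If $G\le\Aut(\Gamma)$ is transitive on vertices and a vertex stabilizer induces the permutation group $L$ on the neighbors of that vertex, then $(\Gamma,G)$ is \textit{locally-$L$}, and $L$ is the \textit{local action}.

Polygonal and near-polygonal graphs were introduced by Perkel \cite{Perkel79,Perkel88}, and the basic problem has been to decide for which degrees and girths finite polygonal graphs exist; see the survey \cite{Seress}. Complete graphs and hypercubes settle girths $3$ and $4$, and cubic examples come from maps on surfaces. Archdeacon and Perkel \cite{AP} found a covering construction that doubles the girth (see also \cite{SeressSwartz}), and Swartz \cite{SwartzThesis} found one that triples it. Further symmetric examples of small girth appear in \cite{LiSeress,PPW}. Swartz \cite{SwartzOdd,SwartzEven} constructed infinitely many $2$-arc-transitive polygonal graphs of each girth, but their degree cannot be prescribed. We know of no earlier construction that covers all degrees and girths.

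These graphs also arise in the study of symmetric matchings. A matching with $m$ edges is \textit{permutable} if its stabilizer in $\Aut(\Gamma)$ induces $S_m$ on it. Schaefer and Swartz \cite[Theorem 1.2]{SS} studied normal quotients of arc-transitive, locally primitive graphs of degree $m\ge6$ with a permutable $m$-matching. They showed that a nondegenerate quotient with no such matching is near-polygonal and locally-$S_m$, and they drew attention to the scarcity of known polygonal graphs.

Our aim is to solve the existence problem and to determine the possible local actions. Section \ref{sect:background} collects the tools. In Section \ref{sect:constructions}, we prove the following theorem.

\begin{thm}\label{thm:exist}
For all $m\ge3$ and $c\ge3$, there is a finite strict polygonal graph $\Gamma$ of degree $m$ and girth $c$ such that $(\Gamma,\Aut(\Gamma))$ is locally-$S_m$. There are infinitely many finite $2$-arc-transitive strict polygonal graphs of degree $m$ and girth $c$ if and only if either $c\ge6$, or $c=5$ and $m\ge5$.
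\end{thm}

The main difficulty in constructing a polygonal graph is to exclude unwanted short cycles from a near-polygonal one. In Section \ref{sect:covers}, we show that for $c\ge7$ they can always be removed by passing to a finite cover, without lengthening the distinguished cycles. No symmetry is assumed here.

\begin{thm}\label{thm:cover}
Let $(\Gamma,\CC)$ be a finite near-polygonal graph of type $c\ge7$, and let $G\le\Aut(\Gamma,\CC)$. Then $\Gamma$ has infinitely many finite regular covers $\widetilde\Gamma$ such that $\widetilde\Gamma$ is strict polygonal of girth $c$, its $c$-cycles are the lifts of the members of $\CC$, and $\Aut(\widetilde\Gamma)$ is exactly the lift of $G$.
\end{thm}

In Section \ref{sect:local}, we reduce the existence of a graph with a given $2$-transitive local action to a question about finite groups. Section \ref{sect:classification} answers that question, with the following result.

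\begin{thm}\label{thm:class}
Let $c\ge6$, and let $L$ be a $2$-transitive permutation group of degree $m\ge3$. The following are equivalent.
\begin{itemize}
\item[(i)] There are a finite near-polygonal graph $(\Gamma,\CC)$ of type $c$ and $G\le\Aut(\Gamma,\CC)$ such that $(\Gamma,G)$ is locally-$L$.
\item[(ii)] There are infinitely many finite strict polygonal graphs $\Gamma$ of girth $c$ having a group $G\le\Aut(\Gamma)$ such that $(\Gamma,G)$ is locally-$L$.
\item[(iii)] One of the following holds:
\begin{itemize}
\item[(1)] $c$ is even;
\item[(2)] $L$ is affine, or $A_m$, or $S_m$, or $\Symp_{2d}(2)$ of degree $2^{d-1}(2^d\pm1)$ with $d\ge3$;
\item[(3)] $(L,m)$ is one of $(\PSL_2(5),6)$, $(\PSL_2(9),10)$, $(\PSigL_2(9),10)$, $(M_{10},10)$, $(\PSL_2(11),11)$, $(A_7,15)$, $(\PGamL_2(8),28)$, $(HS,176)$;
\item[(4)] $3$ divides $c$, and $(L,m)$ is $(\PSL_n(2),2^n-1)$ with $n\ge3$ or one of $(M_{11},11)$, $(\PSL_3(4),21)$, $(\PSigL_3(4),21)$, $(M_{22},22)$, $(M_{23},23)$.
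\end{itemize}
\end{itemize}
If $c\ge7$, then in \textup{(ii)} we may also require that $G=\Aut(\Gamma)$ and that $\Gamma$ contains an $m$-matching on which a vertex stabilizer acts as $L$.
\end{thm}

Taking $L=S_m$ shows that the lower bound $m$ on the degree in \cite[Theorem 1.1]{SS} is attained in every girth at least $7$.

\begin{cor}
For $m\ge3$ and $c\ge7$, infinitely many finite $2$-arc-transitive strict polygonal graphs of degree $m$ and girth $c$ contain a permutable $m$-matching.
\end{cor}

The implication from (i) to (iii) holds for all $c\ge3$, but we do not determine which of the listed groups occur in girth $5$. We also do not know whether Theorem \ref{thm:cover} holds for $c=6$. The proof of Theorem \ref{thm:exist} is elementary. Theorems \ref{thm:cover} and \ref{thm:class} rely on the work of Agol and Wise on cube complexes, and Theorem \ref{thm:class} also uses the classification of the finite $2$-transitive groups.

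\section{Background}\label{sect:background}

This section fixes notation and states the results that we quote.

\subsection{Permutation groups and graph symmetry}\label{subsect:perm}

Groups act on the left. The neighborhood of a vertex $\alpha$ is $\Gamma(\alpha)$. A walk is \textit{reduced} if it never returns immediately along the edge just used, and a \textit{$2$-arc} is a reduced walk of length two. If $(\Gamma,G)$ is locally-$L$, then $G$ is transitive on $2$-arcs exactly when $L$ is $2$-transitive.

A finite $2$-transitive group is affine or almost simple. By \cite[Table 7.4]{Cameron}, the almost simple groups are the following:
\begin{itemize}
\item $A_m$ and $S_m$, and $\Symp_{2d}(2)$ ($d\ge3$) acting on the quadratic forms of one type;
\item the groups with socle $\PSL_2(q)$ ($q\ge5$), $\PSU_3(q)$ ($q\ge3$), $\mathrm{Sz}(q)$ ($q\ge8$), or $\mathrm{Ree}(q)$ ($q\ge27$) in their natural actions, which we call the groups \textit{of rank one};
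\item the groups with socle $\PSL_n(q)$ ($n\ge3$) acting on projective points;
\item $\PSL_2(11)$ of degree $11$, $M_{11}$ of degree $11$ or $12$, $M_{12}$, $A_7$ of degree $15$, $M_{22}$, $M_{22}{:}2$, $M_{23}$, $M_{24}$, $\PGamL_2(8)$ of degree $28$, $HS$, and $Co_3$.
\end{itemize}
Facts about the groups in the last item are taken from \cite{Atlas}.

\subsection{Near-polygonal graphs and their quotients}

The first lemma is well known.

\begin{lem}\label{lem:rigid}
Let $(\Gamma,\CC)$ be near-polygonal of type $c$, and let $G\le\Aut(\Gamma,\CC)$.
\begin{itemize}
\item[(a)] For each vertex $\alpha$, the group $G_\alpha$ is faithful on $\Gamma(\alpha)$.
\item[(b)] If $G$ is transitive on $2$-arcs and $C\in\CC$, then the stabilizer of $C$ induces the dihedral group of order $2c$ on $C$. The kernel is the stabilizer of any $2$-arc of $C$.
\end{itemize}
\end{lem}

\begin{proof}
An element fixing $\alpha$ and all its neighbors fixes pointwise every member of $\CC$ through $\alpha$. These cycles contain all $2$-arcs starting at $\alpha$, so (a) follows by connectivity. For (b), an element taking one $2$-arc of $C$ to another must preserve $C$.
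\end{proof}

Let $\Delta$ be strict polygonal of girth $c$. We call $N\le\Aut(\Delta)$ \textit{deep} if $d(\alpha,x\alpha)>c$ for every vertex $\alpha$ and every $1\ne x\in N$. The quotient graph on the $N$-orbits is denoted by $\Delta_N$. Residual finiteness is a standard source of such quotients; compare \cite{NS} for maps and \cite{MS} for polytopes.

\begin{lem}\label{lem:quot}
Let $\Delta$ be strict polygonal of girth $c$. Suppose that $A=\Aut(\Delta)$ is residually finite and has finitely many orbits on vertices.
\begin{itemize}
\item[(a)] Every subgroup of finite index in $A$ contains a deep subgroup that is normal and of finite index in $A$.
\item[(b)] If $N$ is deep and of finite index, then $\Delta_N$ is a finite strict polygonal graph of girth $c$, it is covered by $\Delta$, and its $c$-cycles are the images of those of $\Delta$. If $N\unlhd G\le A$ and $(\Delta,G)$ is locally-$L$, then so is $(\Delta_N,G/N)$.
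\end{itemize}
\end{lem}

\begin{proof}
Choose representatives for the vertex orbits. By Lemma \ref{lem:rigid}, only finitely many nontrivial elements of $A$ move some representative a distance at most $c$. A normal subgroup avoiding these elements is deep, which gives (a).

If $N$ is deep, then $\Delta\to\Delta_N$ is a covering of simple graphs and is injective on each $c$-cycle. A cycle of length at most $c$ in $\Delta_N$ lifts to a reduced walk whose ends lie in one $N$-orbit and are at distance at most $c$. The lift is therefore closed, and hence is a $c$-cycle. Finally, $G_\alpha$ maps isomorphically onto the stabilizer of $N\alpha$ in $G/N$. This gives (b).
\end{proof}

\subsection{Hyperbolic groups and triangles of groups}

Our general reference is \cite{BH}. A group is \textit{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. A complex of embedded polygons satisfies $C'(1/6)$ if every path common to two distinct faces has length less than one sixth of the perimeter of each.

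\begin{lem}[\cite{WiseSC}, {\cite[Theorem 1.1 and Corollary 1.2]{Agol}}]\label{lem:agol}
A group acting properly and cocompactly on a simply connected $C'(1/6)$ complex is hyperbolic and cubulated. Every cubulated hyperbolic group is virtually special and residually finite.
\end{lem}

The first assertion is often stated only for presentation complexes. However, Wise's walls are defined from the complex alone, by subdividing every edge and joining opposite edges of each face, so they are permuted by all its automorphisms. They are quasiconvex, and the number separating two vertices is comparable to their distance \cite{AO,WiseSC}. The action on the dual cube complex is therefore proper and cocompact \cite{HW}, whether or not the original action is free.

The next property is called \textit{omnipotence}. By Lemma \ref{lem:agol}, the results cited for it apply to all cubulated hyperbolic groups.

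\begin{lem}[{\cite[Theorem 14.26]{WiseBook}}; see also \cite{Shepherd}]\label{lem:omni}
Let $g_1,\dots,g_r$ be elements of infinite order in a cubulated hyperbolic group $K$. Suppose that, for $i\ne j$, no nontrivial power of $g_i$ is conjugate to a power of $g_j$. Then there is $\nu\ge1$ such that, for any positive integers $e_1,\dots,e_r$, there is a finite quotient of $K$ in which each $g_i$ has order $e_i\nu$.
\end{lem}

\begin{lem}[{\cite[Section 3]{Olshanskii}, \cite[Section 3]{AMO}}]\label{lem:olsh}
Let $A$ be a nonelementary hyperbolic group with no nontrivial finite normal subgroup, and let $K\unlhd A$ have finite index. Then $K$ contains an element $g$ of infinite order with the following property: if $x\in A$ and $xg^ax^{-1}=g^b$ for nonzero integers $a,b$, then $x\in\langle g\rangle$.
\end{lem}

A \textit{triangle of groups} assigns groups to the face, the edges, and the vertices of a triangle, with compatible inclusions from face to edge to vertex. We require that each vertex group is generated by its two edge groups, and that these intersect in the face group. The \textit{coset graph} of a vertex group is the bipartite graph on the left cosets of its two edge groups, in which two cosets are adjacent when they meet.

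\begin{lem}[Gersten and Stallings \cite{Stallings}; {\cite[Theorem II.12.28]{BH}}]\label{lem:GS}
Suppose that the coset graphs of a triangle of groups have girths $2n_1,2n_2,2n_3$, where $1/n_1+1/n_2+1/n_3\le1$. Then its direct limit acts on a simply connected complex of triangles with one triangle as a strict fundamental domain. The stabilizers of the cells of that triangle are the given groups, and the links of its vertices are the coset graphs.
\end{lem}

\section{Constructions of strict polygonal graphs of given degree and girth}\label{sect:constructions}

Let $m\ge3$ and $c\ge5$. Let $W$ be the Coxeter group generated by involutions $s_0,\dots,s_{m-1}$, where $s_0s_1$ has order $c$, each $s_is_{i+1}$ with $i\ge1$ has order $3$, and all other pairs commute. We use \cite{Humphreys} for the basic theory. Identify $W_0=\langle s_1,\dots,s_{m-1}\rangle$ with $S_m$ by $s_i=(i\;\,i{+}1)$. The stabilizer of $1$ in $W_0$ centralizes $s_0$, so we may define $t_j=us_0u^{-1}$, where $u\in W_0$ is any element with $u(1)=j$.

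\begin{const}\label{const:cox}
Let $\Delta$ be the graph on the left cosets of $W_0$ in $W$ in which the neighbors of $wW_0$ are $wt_1W_0,\dots,wt_mW_0$.
\end{const}

This is the edge graph of the universal regular polytope $\{c,3,\dots,3\}$; see \cite{MS}. We must find all its cycles of length at most $c$. We do so with a height function, whose increments obey the rules of the numbers game \cite[Section 4.3]{BB}.

Let $W$ act in its geometric representation on the real vector space with basis $a_0,\dots,a_{m-1}$ and bilinear form $B$, normalized by $B(a_i,a_i)=1$. Put
\[b_j=a_0+2\cos(\pi/c)(a_1+\dots+a_{j-1})\quad(1\le j\le m),\qquad \mu=2\cos(2\pi/c)>0.\]
Then $W_0$ permutes the $b_j$ naturally, $t_j$ is the reflection in $b_j$, and $B(b_j,b_l)=B(b_1,b_2)=-\mu/2$ for $j\ne l$. Hence
\begin{equation}\label{eq:refl}
t_jb_j=-b_j,\qquad t_jb_l=b_l+\mu b_j\quad(l\ne j).
\end{equation}
Let $\lambda(v)$ be the coefficient of $a_0$ in a vector $v$.

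\begin{lem}\label{lem:height}
The graph $\Delta$ is simple and connected of degree $m$, the group $W$ acts faithfully on it, and $(\Delta,W)$ is locally-$S_m$. There is a real function $h$ on the vertices such that
\[h(wt_jW_0)-h(wW_0)=\lambda(wb_j)\quad\text{for all } w \text{ and } j.\]
\end{lem}

\begin{proof}
Define affine maps by $s_0*v=s_0v+a_0$ and $s_i*v=s_iv$ for $i\ge1$. Any two of them have a common fixed point, since $B$ is positive definite on the span of any two basis vectors. With that point as origin, they are the original linear reflections. They therefore satisfy the defining relations of $W$.

As $W_0$ fixes $0$, the vector $p(wW_0)=w*0$ is well defined. We have $t_j*0=b_j$, so $p(wt_jW_0)-p(wW_0)=wb_j$. These $m$ vectors are distinct and nonzero. Thus $\Delta$ is simple of degree $m$, and $W_0$ acts naturally, hence faithfully, on the neighbors of the vertex $W_0$. The graph is connected because $W=\langle W_0,s_0\rangle$. Take $h=\lambda\circ p$.
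\end{proof}

A reduced walk $(v_0,v_1,\dots)$ with $v_0=W_0$ corresponds to a unique sequence $j_1,j_2,\dots$ with consecutive terms distinct, by the rule $v_i=w_iW_0$, where $w_i=t_{j_1}\cdots t_{j_i}$. We say that a sequence \textit{alternates} if $j_i=j_{i+2}$ whenever both are defined. Set
\[z_i=h(v_i)-h(v_{i-1}),\qquad y_i=\sin\frac{(2i-1)\pi}{c},\qquad n=\lfloor c/2\rfloor.\]
Then $y_{i+1}=\mu y_i-y_{i-1}$ and $y_0=-y_1$, and $y_1,\dots,y_n$ are positive. The ratio $y_{n+1}/y_n$ is $0$ if $c$ is odd and $-1$ if $c$ is even.

\begin{lem}\label{lem:ratio}
Along any infinite reduced walk from $W_0$, for $1\le i\le n$ we have $z_i>0$ and $z_{i+1}/z_i\ge y_{i+1}/y_i$. If equality holds, then $j_1,\dots,j_{i+1}$ alternates.
\end{lem}

\begin{proof}
Put $z_0=-1$. For fixed $l$, the number $\lambda(w_ib_l)$ is $1$ when $i=0$. By \eqref{eq:refl}, step $i$ changes it to $-z_i$ if $l=j_i$, and adds $\mu z_i$ to it otherwise. Given $i\ge1$, let $k$ be the largest index less than $i$ with $j_k=j_{i+1}$, or $0$ if there is none. Then
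\begin{equation}\label{eq:game}
z_{i+1}=-z_k+\mu(z_{k+1}+\dots+z_i).
\end{equation}
In particular, $z_1=1$ and $z_2=1+\mu=y_2/y_1$, which proves the case $i=1$.

Let $2\le i\le n$, and assume the result for smaller indices. Then $z_i\ge z_{i-1}y_i/y_{i-1}>0$. If $k=i-1$, then
\[\frac{z_{i+1}}{z_i}=\mu-\frac{z_{i-1}}{z_i}\ge\mu-\frac{y_{i-1}}{y_i}=\frac{y_{i+1}}{y_i}.\]
Equality here forces equality for $i-1$, and then $j_1,\dots,j_{i+1}$ alternates.

If $k\le i-2$, then $\mu z_{k+1}-z_k>0$. This is clear when $k=0$, and for $k\ge1$ the inductive hypothesis gives $\mu z_{k+1}-z_k\ge z_ky_{k+2}/y_k>0$. Now \eqref{eq:game} yields $z_{i+1}/z_i>\mu>y_{i+1}/y_i$.
\end{proof}

\begin{prop}\label{prop:cox}
The graph $\Delta$ of Construction \ref{const:cox} is strict polygonal of girth $c$, and $\Aut(\Delta)=W$.
\end{prop}

\begin{proof}
Consider a cycle of length $l\le c$. We may assume that it starts at $W_0$, and we traverse it repeatedly. Let $z_i$ and $z_i'$ be the increments in the two directions, so that $z_i'=-z_{l+1-i}$ for $1\le i\le l$. By Lemma \ref{lem:ratio}, for such $i$ we have $z_i>0$ if $i\le n$ and $z_i<0$ if $i\ge l+1-n$. Hence $l\ge2n$.

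If $l=2n$, then $z_{n+1}/z_n$ and $z'_{n+1}/z'_n$ are negative, have product $1$, and are both at least $y_{n+1}/y_n$. Thus $c$ is even and both equal $-1$. If $l=2n+1$, then $c$ is odd, and $z_{n+1}=-z'_{n+1}$ with both $z_{n+1}$ and $z'_{n+1}$ nonnegative. Thus both vanish. In each case $l=c$, and equality holds in Lemma \ref{lem:ratio} for $i=n$. Since $n\ge2$, we obtain $j_1=j_3$. Translating the cycle by $w_i^{-1}$ gives $j_{i+1}=j_{i+3}$ for every $i$. A $c$-cycle is therefore determined by any one of its $2$-arcs.

Conversely, $t_1=s_0$ and $t_2=s_1s_0s_1$, so the walk with sequence $1,2,1,2,\dots$ has $v_i=(s_0s_1)^iW_0$. It closes after $c$ steps, and it is a $c$-cycle because there are no shorter cycles. As $W$ is transitive on $2$-arcs, $\Delta$ is strict polygonal. Lemma \ref{lem:rigid}(a) now gives $\Aut(\Delta)=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
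For $c=3$, the only strict polygonal graph of degree $m$ is $K_{m+1}$. For $c=4$, the hypercube $Q_m$ is an example, and every example has at most $2^m$ vertices \cite[Section 1.13]{BCN}.

Let $c\ge5$. The group $W$ is finitely generated and linear, hence residually finite. Proposition \ref{prop:cox} and Lemma \ref{lem:quot} give a finite strict polygonal graph $\Delta_N$, locally-$S_m$, on $|W:N|/m!$ vertices. By the classification of finite Coxeter groups, $W$ is infinite unless $c=5$ and $m\le4$. When $W$ is infinite, $|W:N|$ can be arbitrarily large.

It remains to bound $|G|$ when $G=\Aut(\Gamma)$ is transitive on the $2$-arcs of a strict polygonal graph $\Gamma$ with $c=5$ and $m\le4$. Label the neighbors of $\alpha$ by $1,\dots,m$, so that $G_\alpha$ is $S_3$, $A_4$, or $S_4$. Let $Q$ be the stabilizer of the edge $\{\alpha,1\}$, and let $P=Q\cap G_\alpha$. Then $G=\langle G_\alpha,Q\rangle$, and $P$ acts faithfully on the $m-1$ pentagons through this edge. Suppose that $t\in Q\setminus P$ preserves the pentagon through $(1,\alpha,2)$ and that $\sigma\in G_\alpha$ interchanges $1$ and $2$. Then $(t\sigma)^5$ fixes $\alpha$, $1$, and $2$.

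Assume first that $Q$ is not faithful on the $m-1$ pentagons. Then $Q=P\times\langle t\rangle$, where $t$ generates the kernel. If $(1\,2)\in G_\alpha$ and $(t\,(1\,2))^5=1$, then $G$ is a quotient of the finite group $W$. Otherwise $m=4$, and either $G_\alpha=A_4$ or $(t\,(1\,2))^5=(3\,4)$. In both cases $(t\sigma)^5=1$ for $\sigma=(1\,2)(3\,4)$. Conjugating by $P$ gives the same relation for all three involutions of the normal four-group $V$ of $G_\alpha$. Hence $\langle V,t\rangle$ is a quotient of
\[\langle a,b,t\mid a^2,b^2,(ab)^2,t^2,(ta)^5,(tb)^5,(tab)^5\rangle,\]
which is Coxeter's group $G^{5,5,5}\cong\PSL_2(11)$ \cite{CM}. Since $G=\langle V,t\rangle P$, its order is bounded.

If $Q$ is faithful, then $G_\alpha=A_4$ and $Q\cong S_3$. Take $t$ as above, and put $\rho_2=(1\,2)(2\,3)$, $\rho_3=(2\,3)(3\,4)$, and $\rho_1=t\rho_2\rho_3$. These generate $G$ and satisfy
\[\rho_1^5=\rho_2^3=\rho_3^3=(\rho_1\rho_2)^2=(\rho_2\rho_3)^2=(\rho_1\rho_2\rho_3)^2=1.\]
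These relations define the rotation subgroup of the finite group $W$, so $|G|$ is again bounded.
\end{proof}

\section{Strict polygonal covers of near-polygonal graphs}\label{sect:covers}

By a \textit{$(c,m)$-complex} we mean a connected $2$-complex whose faces are attached along closed walks of length $c$ and whose vertex links are all isomorphic to $K_m$. Attaching a disc along each distinguished cycle of a near-polygonal graph produces such a complex. Throughout this section, $X$ is a simply connected $(c,m)$-complex with $c\ge7$ and $m\ge3$, and $\Delta$ is its $1$-skeleton.

\begin{lem}\label{lem:diagram}
The graph $\Delta$ is simple and strict polygonal of girth $c$, and its $c$-cycles are the boundaries of the faces of $X$.
\end{lem}

\begin{proof}
Take an embedded closed path of length $l$, allowing $l\le2$ for the moment. By van Kampen's lemma it bounds a reduced diagram, which is a topological disc because the path is embedded. Suppose that the diagram has $f$ faces, $e$ interior edges, and $v$ interior vertices. Since the diagram is reduced and $K_m$ is simple, every interior vertex has degree at least $3$. From $3v\le2e$ and $v-e+f=1$ we obtain $e\le3f-3$. Therefore
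\[l=cf-2e\ge c+(c-6)(f-1).\]
Thus $l\ge c$, with equality only if the path bounds a face. The attaching walk of a face is reduced and has length $c$, so it is a cycle. Each path of length two lies on exactly one face because the links are complete graphs.
\end{proof}

In particular, $A=\Aut(\Delta)$ acts on $X$. From now on, assume that $A$ has finitely many orbits on vertices.

\begin{lem}\label{lem:hyp}
The group $A$ is nonelementary hyperbolic, cubulated, and residually finite. It has no nontrivial finite normal subgroup.
\end{lem}

\begin{proof}
The action on $X$ is cocompact, and it is proper by Lemma \ref{lem:rigid}. Distinct faces share no path of length two, and $1<c/6$. Hence Lemma \ref{lem:agol} applies.

Make each face a regular hyperbolic $c$-gon with angles $2\pi/3$, which is possible since $c\ge7$. Every cycle in a link then has length at least $2\pi$, so $X$ is CAT($-1$). Each edge lies on $m-1\ge2$ faces, so geodesics extend indefinitely \cite[Proposition II.5.10]{BH}. The rays from an interior point of a face give infinitely many boundary points, and thus $A$ is nonelementary. The fixed set of a finite normal subgroup is nonempty, closed, convex, and $A$-invariant. Since $A$ is cocompact and geodesics extend, this set is all of $X$ \cite[Lemma II.6.20]{BH}.
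\end{proof}

The next result controls the automorphism group of a finite quotient. For covers of graphs with no condition on their cycles, results of this kind were obtained by Poto\v{c}nik and Spiga \cite{PS}. The construction of the matching adapts the idea of \cite[Proposition 3.9]{SS}.

\begin{prop}\label{prop:norm}
Let $G$ and $K_0$ be subgroups of finite index in $A$. There is a deep subgroup $N\le K_0$, normal and of finite index in $G$, such that $\Aut(\Delta_N)=G/N$. Moreover, $N$ can be chosen so that, whenever $G_\alpha$ is transitive on $\Delta(\alpha)$, the graph $\Delta_N$ has an $m$-matching on which $G_\alpha$ acts as it does on $\Delta(\alpha)$.
\end{prop}

\begin{proof}
Choose a deep subgroup $K\le G\cap K_0$ that is normal and of finite index in $A$. Choose $g\in K$ as in Lemma \ref{lem:olsh}. Let $x_1=1,x_2,\dots,x_r$ represent the cosets of $K$ in $A$, and put $g_i=x_igx_i^{-1}$. If $k\in K$ conjugates a nontrivial power of $g_i$ to a power of $g_j$, then $x_j^{-1}kx_i\in\langle g\rangle\le K$, so $i=j$. By Lemma \ref{lem:omni}, there is $M\unlhd K$ of finite index modulo which $g_1$ has order $2\nu$ and every other $g_i$ has order $\nu$. Thus, for $x\in A$,
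\begin{equation}\label{eq:order}
xg^\nu x^{-1}\in M\iff x\notin K.
\end{equation}

Let $N=\bigcap_{y\in G}yMy^{-1}$. This subgroup is deep, and it is normal and of finite index in $G$. By \eqref{eq:order}, we have $xg^\nu x^{-1}\in N$ exactly when $x\notin G$. In particular $g^\nu\notin N$, so no element outside $G$ normalizes $N$. An automorphism of $\Delta_N$ permutes its $c$-cycles, and hence extends to $X/N$. Since $N$ acts freely on $X$, this extension lifts to an automorphism of the universal cover $X$ that normalizes $N$. Therefore $\Aut(\Delta_N)=G/N$.

Now suppose that $G_\alpha$ is transitive on $\Delta(\alpha)$, and regard $K/N$ as a subgroup of
\[\prod_{yK\in G/K}K/yMy^{-1}.\]
For $u\in G_\alpha$, let $n_u$ be the image of $ug^\nu u^{-1}$ in $K/N$. By \eqref{eq:order}, its only nontrivial coordinate is the one indexed by $uK$. These cosets are distinct, since $G_\alpha\cap K=1$. Hence the $n_u$ commute, and their products over distinct subsets of $G_\alpha$ are distinct.

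Fix $\beta_0\in\Delta(\alpha)$. For $\beta\in\Delta(\alpha)$, let $k_\beta$ be the product of the $n_u$ with $u\beta_0=\beta$. Then $uk_\beta u^{-1}=k_{u\beta}$, so $G_\alpha$ permutes the edges $k_\beta\{N\alpha,N\beta\}$ of $\Delta_N$ as it permutes $\Delta(\alpha)$. The vertices $k_\beta N\alpha$ are distinct because $K/N$ acts freely. Also, $\alpha$ and its neighbors lie in distinct $K$-orbits. The $m$ edges are therefore pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Attach a disc to $\Gamma$ along each member of $\CC$. Let $X$ be the universal cover of the resulting complex, let $\Pi$ be its group of deck transformations, and let $\widetilde G$ be the group of all lifts of elements of $G$. Since $\Pi$ has finitely many vertex orbits and $A$ has finite vertex stabilizers, $\Pi$ has finite index in $A$. Apply Proposition \ref{prop:norm} to $\widetilde G$ and a subgroup $K_0$ of finite index in $\Pi$. Then $\widetilde\Gamma=\Delta_N$ is a regular cover of $\Gamma$ with covering group $\Pi/N$, and $\Aut(\widetilde\Gamma)=\widetilde G/N$. Lemmas \ref{lem:quot} and \ref{lem:diagram} give the assertions about cycles. As $A$ is infinite and residually finite, $|\Pi:K_0|$ can be arbitrarily large.
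\end{proof}

\section{The local structure of $2$-arc-transitive near-polygonal graphs}\label{sect:local}

For the rest of the paper, $L$ is $2$-transitive on $\Omega=\{1,\dots,m\}$, where $m\ge3$. Let $P$ be the stabilizer of $1$, let $H$ be the stabilizer of both $1$ and $2$, and let $S=H\langle\sigma\rangle$ be the setwise stabilizer of $\{1,2\}$. Here $\sigma$ is any element of $L$ interchanging $1$ and $2$.

For $c\ge1$, a \textit{$c$-amalgam} for $L$ consists of the following:
\begin{itemize}
\item a group $Q$ containing $P$ with index $2$, and an element $t\in Q\setminus P$ that normalizes $H$ and has $t^2\in H$;
\item a quotient $D$ of $S*_HT$, where $T=H\langle t\rangle$, in which $S$ and $T$ embed and $|D:H|=2c$.
\end{itemize}
Note that $H\unlhd D$, and that $D/H$ is dihedral, generated by the involutions $\sigma H$ and $tH$.

Building symmetric polygonal complexes from triangles of groups is an established method; see \cite{BalBrin,Swiatkowski}. Combined with Section \ref{sect:covers}, it shows that a $c$-amalgam is all that is needed.

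\begin{prop}\label{prop:amalgam}
\begin{itemize}
\item[(a)] If $(\Gamma,\CC)$ is near-polygonal of type $c$ and $(\Gamma,G)$ is locally-$L$ for some $G\le\Aut(\Gamma,\CC)$, then $L$ has a $c$-amalgam.
\item[(b)] If $c\ge7$ and $L$ has a $c$-amalgam, then there are infinitely many finite strict polygonal graphs $\Gamma$ of girth $c$ such that $(\Gamma,\Aut(\Gamma))$ is locally-$L$ and a vertex stabilizer acts as $L$ on some $m$-matching.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:rigid}(a), we may identify $\Gamma(\alpha)$ with $\Omega$ and $G_\alpha$ with $L$. Let $Q$ be the stabilizer of the edge $\{\alpha,1\}$, and let $D$ be the stabilizer of the member of $\CC$ through $(1,\alpha,2)$. By Lemma \ref{lem:rigid}(b), some $t\in D$ reverses $\{\alpha,1\}$, and $D=\langle H,\sigma,t\rangle$ has the required properties.

(b) Form the triangle of groups with face group $H$, edge groups $P,S,T$, and vertex groups
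\[L=\langle P,S\rangle,\qquad Q=\langle P,T\rangle,\qquad D=\langle S,T\rangle.\]
Its coset graphs are the barycentric subdivision of $K_m$, the graph $K_{2,m-1}$, and a $2c$-cycle. Their girths are $6$, $4$, and $2c$, so Lemma \ref{lem:GS} gives an action of the direct limit $G$ on a simply connected complex of triangles.

Merge the $2c$ triangles at each vertex of type $D$ into one face. This face is a $c$-gon, with corners of type $L$ and midpoints of sides of type $Q$. The result is a simply connected $(c,m)$-complex. On its $1$-skeleton $\Delta$, the group $G$ is vertex-transitive, with stabilizer $L$ acting naturally on the neighbors. Hence $G$ acts faithfully, and it has finite index in $\Aut(\Delta)$ by Lemmas \ref{lem:rigid} and \ref{lem:diagram}. Now apply Proposition \ref{prop:norm}, with $K_0$ of arbitrarily large index, and Lemma \ref{lem:quot}.
\end{proof}

We next give sufficient conditions for the existence of an amalgam, followed by necessary ones.

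\begin{lem}\label{lem:suff}
\begin{itemize}
\item[(a)] If $L$ has a $c$-amalgam, then it has a $kc$-amalgam for all $k\ge1$.
\item[(b)] Every $L$ has a $2$-amalgam.
\item[(c)] If $L$ is a point stabilizer in a $3$-transitive group of degree $m+1$, then $L$ has a $3$-amalgam.
\item[(d)] Suppose that $u\in\Sym(\Omega)$ normalizes $P$, acts by conjugation on $H$ as $\sigma$ does, and satisfies $u^2=\sigma^2$. Then $L$ has a $1$-amalgam.
\end{itemize}
\end{lem}

\begin{proof}
The kernel of $S*_HT\to D$ meets $H$ trivially, so it is isomorphic to the subgroup $\langle(\sigma t)^cH\rangle$ of the infinite dihedral group $(S*_HT)/H$. It is thus infinite cyclic. Its subgroup of index $k$ is normal in $S*_HT$, and factoring this out proves (a). For (b), take $Q=P\times\langle t\rangle$ and $D=S\times\langle t\rangle$ with $t$ of order $2$. For (c), apply Proposition \ref{prop:amalgam}(a) to $K_{m+1}$. For (d), work in $\Sym(\Omega)\times\langle z\rangle$ with $z$ of order $2$, and put $t=uz$ and $Q=P\langle t\rangle$. The identity on $H$ extends to an isomorphism $T\to S$ with $t\mapsto\sigma$, so we may take $D=S$.
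\end{proof}

\begin{lem}\label{lem:nec}
Suppose that $L$ has a $c$-amalgam with $c$ odd.
\begin{itemize}
\item[(a)] The element $\sigma$ is conjugate in $D$ to an element of $Ht$.
\item[(b)] Let $U_1\unlhd H$ be normalized by $t$ but not by $\sigma$. Then the number of $D$-conjugates of $U_1$ is a divisor $k\ge3$ of $c$, and $\sigma$ normalizes exactly one of them.
\end{itemize}
\end{lem}

\begin{proof}
All reflections in $D/H$ are conjugate, since $c$ is odd. The stabilizer of $U_1$ in $D/H$ is a proper subgroup containing a reflection. Hence $D/H$ acts on the conjugates of $U_1$ as on the vertices of a regular $k$-gon, where $k>1$ divides $c$.
\end{proof}

\section{A classification of the local actions}\label{sect:classification}

We now decide, for every $2$-transitive group and every odd $c$, whether a $c$-amalgam exists.

\subsection{The groups that occur}

\begin{lem}\label{lem:occur}
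The groups in cases \textup{(2)} and \textup{(3)} of Theorem \ref{thm:class} have a $1$-amalgam. Those in case \textup{(4)} have a $3$-amalgam.
\end{lem}

\begin{proof}
Suppose that an involution $\iota\in\Sym(\Omega)$ normalizes $L$, interchanges $1$ and $2$, and centralizes $S$. Then $u=\iota\sigma$ satisfies Lemma \ref{lem:suff}(d). Such an involution exists in the following cases.
\begin{itemize}
\item For $A_m$ and $S_m$, take $\iota=(1\,2)$.
\item For an affine group, identify $1$ and $2$ with vectors $0$ and $v$, and take $\iota(x)=v-x$. This map commutes with every affine map preserving $\{0,v\}$.
\item For $\Symp_{2d}(2)$ with $d\ge2$, two quadratic forms of the same type differ by $x\mapsto(x,v)^2$, where $v$ is a uniquely determined vector that is singular for both. The transvection $x\mapsto x+(x,v)v$ interchanges the forms, and it centralizes $S$ because $S$ fixes $v$. For $d=2$, this involution serves for both $\PSigL_2(9)\cong\Symp_4(2)$ and its normal subgroup $\PSL_2(9)$, in degree $10$.
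\item For $(\PSL_2(5),6)$ and $(\PGamL_2(8),28)$, the group $S$ is elementary abelian of order $4$. Take $\iota=\sigma$.
\end{itemize}

For $(\PSL_2(11),11)$, $(A_7,15)$, and $(HS,176)$, the group $H$ is $S_3$, $A_4$, and $\Aut(A_6)$, respectively, and $N_P(H)$ is $S_3$, $S_4$, and $\Aut(A_6)$. In each case conjugation gives an isomorphism $N_P(H)\to\Aut(H)$. Let $u\in N_P(H)$ induce the same automorphism as $\sigma$. Then $u^2=\sigma^2$, so Lemma \ref{lem:suff}(d) applies.

For $M_{10}$, we have $P=3^2{:}Q_8\unlhd\AGL_2(3)\le\Sym(\Omega\setminus\{1\})$ and $H=Q_8$, while $S$ is semidihedral of order $16$. The Sylow $2$-subgroups of $\GL_2(3)$ are also semidihedral of order $16$, and $\GL_2(3)$ induces every automorphism of $H$. Hence there is an embedding $S\to\GL_2(3)$ that is the identity on $H$. Let $u$ be the image of $\sigma$.

The groups in case (4) are the point stabilizers of $\AGL_n(2)$, $M_{12}$, $M_{22}$, $M_{22}{:}2$, $M_{23}$, and $M_{24}$, so Lemma \ref{lem:suff}(c) applies to them.
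\end{proof}

In the next three lemmas, we assume that \emph{$L$ has a $c$-amalgam with $c$ odd}. Recall that $t$ normalizes both $P$ and $H$.

\subsection{The case where $L$ has rank one}

\begin{lem}\label{lem:rankone}
If $L$ has rank one, then $L$ is $\PSL_2(5)$, $\PSL_2(9)$, $\PSigL_2(9)$, or $M_{10}$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic. Put $r=q^2$ in the unitary case and $r=q$ otherwise, and write $r=p^f$. We use the following standard description. We have $P=U\rtimes H$ with $U=O_p(P)$. The Frattini quotient of $U$ can be identified with $\F_r$, on which $H$ acts faithfully as a subgroup of $\GamL_1(r)$. The index of $R=H\cap\F_r^*$ in $\F_r^*$ divides $\gcd(2,q-1)$ in the linear case, divides $\gcd(3,q+1)$ in the unitary case, and is $1$ otherwise. If $\sigma$ is chosen in the socle, then it acts on $R$ by $x\mapsto x^{-q}$ in the unitary case and by inversion otherwise.

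Since $U$ is characteristic in $P$, the element $t$ induces an $\F_p$-linear map of $\F_r$, and it acts on $H$ as conjugation by this map. Thus $H$ and $t$ centralize $R\cap\F_p^*$, whereas $\sigma$ inverts it. Lemma \ref{lem:nec}(a) gives $|R\cap\F_p^*|\le2$. This excludes $\PGL_2(5)$ and the groups with socle $\PSL_2(7)$ or $\PSU_3(5)$.

For all other groups, apart from the four in the statement, we have
\begin{equation}\label{eq:R}
|R|>\max\{2\sqrt r-2,\ \sqrt r+1\}.
\end{equation}
Indeed, $|R|=8$ for $\PGL_2(9)$ and $\PGamL_2(9)$, and in the remaining cases \eqref{eq:R} follows from the bounds on the index.

An element of $\GamL_1(r)$ whose field automorphism has order $e\ge2$ has order at most $e(r^{1/e}-1)\le2\sqrt r-2$. Since $R$ is cyclic, \eqref{eq:R} shows that $t$ normalizes $R$. Moreover, $R$ lies in no proper subfield, so it spans $\F_r$ over $\F_p$. Hence $t$ acts on $R$ as a field automorphism, as does every element of $H$. Because $\Aut(R)$ is abelian, Lemma \ref{lem:nec}(a) implies the same for $\sigma$. It follows that $|R|$ divides $p^j+1$ for some $0\le j<f$. Then $|R|$ also divides $p^{f-j}+1$, so $|R|\le\sqrt r+1$. This contradicts \eqref{eq:R}.
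\end{proof}

\subsection{The case where the socle is $\PSL_n(q)$ with $n\ge3$}

\begin{lem}\label{lem:linear}
If $L$ has socle $\PSL_n(q)$ with $n\ge3$, then $3$ divides $c$, and $L$ is $\PSL_n(2)$, $\PSL_3(4)$, or $\PSigL_3(4)$.
\end{lem}

\begin{proof}
Let the points $1$ and $2$ be spanned by the first two basis vectors $e_1,e_2$, and let $p$ be the characteristic. For $i=1,2$, let $U_i$ be the group of elations with center $i$ that lie in $H$. Thus
\[U_i\cong\operatorname{Hom}\big(\F_q^n/\langle e_1,e_2\rangle,\langle e_i\rangle\big).\]
Since $U_1=O_p(P)\cap H$, it is normalized by $t$, while $\sigma$ interchanges $U_1$ and $U_2$. The group $H$ is transitive on the nonidentity elements of each $U_i$, and $H/U_1U_2$ acts faithfully on $U_1\times U_2$. Hence $O_p(H)=U_1\times U_2$, a sum of two irreducible $\F_pH$-modules. By Lemma \ref{lem:nec}(b), the $D$-conjugates of $U_1$ are $k\ge3$ irreducible submodules, where $k$ divides $c$. This forces $U_1\cong U_2$ as $\F_pH$-modules.

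If $q=2$, then these modules are absolutely irreducible, so their sum has exactly three irreducible submodules. Hence $k=3$.

Suppose that $q>2$ and $n\ge4$. The endomorphism ring of $U_1$ as an $\F_p\SL_{n-2}(q)$-module is $\F_q$. An $H$-isomorphism $U_1\to U_2$ must therefore be induced by a linear map $\langle e_1\rangle\to\langle e_2\rangle$. No such isomorphism commutes with $\diag(a,1,a^{-1},1,\dots,1)$ when $a\ne1$, a contradiction.

Suppose finally that $q>2$ and $n=3$. If $a^3\ne1$, then $\diag(a,a^{-2},a)$ centralizes $U_1$ but not $U_2$. Hence $q=4$. The same argument with $\diag(1,a,1)$ shows that $L$ does not contain $\PGL_3(4)$. Up to conjugacy, $L$ is thus $\PSL_3(4)$ or $\PSigL_3(4)$.

Let $\omega$ generate $\F_4^*$. The element $\diag(\omega,\omega^2,1)$ has order $3$ and acts on $O_2(H)$ without nontrivial fixed points. It makes $O_2(H)$ a $2$-dimensional space over $\F_4$, and the conjugates of $U_1$ are among its five $1$-spaces. Take $\sigma$ to be the permutation matrix interchanging $e_1$ and $e_2$. It inverts this element of order $3$, so it induces an involution in $\PGamL_2(4)\setminus\PGL_2(4)$. Such an involution fixes three of the five $1$-spaces. By Lemma \ref{lem:nec}(b), $k\ne5$, and so $k=3$.
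\end{proof}

\subsection{The remaining sporadic cases}

\begin{lem}\label{lem:spor}
The group $L$ is not $M_{11}$ of degree $12$, $M_{12}$, $M_{22}{:}2$, $M_{24}$, or $Co_3$. If $L$ is $M_{11}$ of degree $11$, $M_{22}$, or $M_{23}$, then $3$ divides $c$.
\end{lem}

\begin{proof}
We begin with the following four groups.
\[
\begin{array}{c|c|c|c|c}
L&m&P&H&S\\ \hline
M_{11}&12&\PSL_2(11)&A_5&S_5\\
M_{12}&12&M_{11}&M_{10}&\Aut(A_6)\\
M_{24}&24&M_{23}&M_{22}&M_{22}{:}2\\
Co_3&276&McL{:}2&\PSU_4(3){:}2&\PSU_4(3){:}2^2
\end{array}
\]
In each row $H$ is self-normalizing in $\Aut(P)$, so $t$ induces an inner automorphism of $H$. On the other hand, $S$ is almost simple, so $\sigma$ induces an outer one. This contradicts Lemma \ref{lem:nec}(a).

For the other groups, embed $L$ in the usual way in $\widehat L=M_{12}$ if $L=M_{11}$, and in $\widehat L=M_{24}$ otherwise. Let $\Sigma$ consist of $1$, $2$, and the points of the larger set that lie outside $\Omega$. Let $H_0$ be the pointwise stabilizer of $\Sigma$ in $\widehat L$. The setwise stabilizer of $\Sigma$ induces $\Sym(\Sigma)$, so we obtain a homomorphism
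\[\Sym(\Sigma)\to\Out(H_0).\]

This homomorphism is injective. If $|\Sigma|=3$, then the setwise stabilizer is $\AGL_2(3)$ or $\PGamL_3(4)$, in which $H_0$ has trivial centralizer. If $\Sigma=\{1,2,a,b\}$, then $H_0=2^4{:}A_5$ has order $960$ and trivial center. A nontrivial kernel would contain $(1\,2)(a\,b)$, and this would give an involution of $M_{22}{:}2$ centralizing $H_0$. However, the involution centralizers in $M_{22}{:}2$ have orders $768$, $2688$, and $640$, none of which is divisible by $960$.

The setwise stabilizer of $\Sigma\setminus\{2\}$ in $\widehat L$ is $\Aut(M_{10})$, $\Aut(M_{22})$, or $\PGamL_3(4)$. In the last case it consists of all automorphisms of $\PSL_3(4)$ that preserve the class of point stabilizers. In every case, therefore, the action of $t$ on $P$ is induced by an element of this stabilizer. That element normalizes $H$, so it fixes $2$. Consequently the image of $D$ in $\Out(H_0)$ lies in $\Sym(\Sigma)$, with $\sigma$ mapping to $(1\,2)$ and $t$ mapping to a permutation $\bar t$ that fixes $2$.

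If $L\ne M_{22}{:}2$, then $H=H_0$. By Lemma \ref{lem:nec}(a), $\bar t$ is a transposition, and it differs from $(1\,2)$. The order of their product is $2$ or $3$ and divides $c$, so $3$ divides $c$.

If $L=M_{22}{:}2$, then $H$ maps onto $\langle(a\,b)\rangle$. Since $\bar t$ normalizes this group and fixes $2$, it lies in $\langle(a\,b)\rangle$. The image of $D$ is then abelian, and $(1\,2)$ is not in the image of $Ht$. This contradicts Lemma \ref{lem:nec}(a).
\end{proof}

The classification now follows.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (ii) implies (i). If (i) holds with $c$ odd, then $L$ has a $c$-amalgam by Proposition \ref{prop:amalgam}(a). The list in Section \ref{subsect:perm}, together with Lemmas \ref{lem:rankone}, \ref{lem:linear}, and \ref{lem:spor}, shows that (2), (3), or (4) holds. Thus (i) implies (iii).

Assume (iii). By Lemmas \ref{lem:suff} and \ref{lem:occur}, $L$ has a $c$-amalgam. For $c\ge7$, Proposition \ref{prop:amalgam}(b) gives (ii) and the final assertion of the theorem.

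For $c=6$, take $W$ and $\Delta$ from Construction \ref{const:cox}. Since $c$ is even, sending $s_0$ to $1$ defines a retraction $W\to W_0=S_m$. The preimage $G$ of $L$ is transitive on the vertices of $\Delta$ and has vertex stabilizer $L$. As $W$ is infinite and residually finite, $G$ contains deep normal subgroups $N$ of arbitrarily large finite index. By Proposition \ref{prop:cox} and Lemma \ref{lem:quot}, the pairs $(\Delta_N,G/N)$ give (ii).
\end{proof}

\end{document}
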